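\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{\bf Lipschitz regularity in time across critical points \\ in normalized parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
The normalized $p$-Laplace evolution equation is uniformly parabolic, but its coefficients are discontinuous at the critical points of the solution. Whether its solutions have a time derivative in the sense of Sobolev has been known only for restricted ranges of $p$. We answer this question for every $1<p<\infty$ and in every dimension: the time derivative exists and is locally bounded. For $p>2$ this is more than parabolic scaling suggests, since the spatial Hessian need not be bounded. The result follows from an estimate for general uniformly parabolic equations whose coefficients depend on the direction of the gradient, with a Lipschitz source term.
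\end{abstract}

\section{Introduction}

For the heat equation, one derivative in time is worth two derivatives in space. This rule guides the regularity theory of uniformly parabolic equations, and in particular that of the normalized $p$-Laplace equation
\begin{equation}\label{plap}
	u_t-\Delta_p^N u=f, \qquad \Delta_p^N u:=\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2},\qquad 1<p<\infty .
\end{equation}
Equation \eqref{plap} describes tug-of-war games with noise \cite{MPR}. It interpolates between the level set formulation of mean curvature flow, $p=1$, and the evolution governed by the infinity Laplacian. For its basic theory we refer to \cite{BG, Does}.

The eigenvalues of the coefficient matrix in \eqref{plap} are $1$ and $p-1$, but the matrix is discontinuous at $Du=0$. Jin and Silvestre \cite{JS}, for $f=0$, and Attouchi and Parviainen \cite{AP}, for bounded continuous $f$, proved that viscosity solutions nevertheless satisfy
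\begin{equation}\label{JSest}
	\|u\|_{C^{1+\beta,\frac{1+\beta}{2}}(Q_{1/2})}\le C\left(\|u\|_{L^\infty(Q_1)}+\|f\|_{L^\infty(Q_1)}\right),
\end{equation}
with $\beta\in(0,1)$ and $C$ depending only on $p$ and the dimension $n$. Here $Q_r:=B_r\times(-r^2,0)$, and the norm on the left includes the $C^{\beta,\beta/2}$ norm of $Du$. When $p>2$ one cannot take $\beta=1$, because of the stationary planar examples in \cite{IM}. Thus the full parabolic scale stops short of one derivative in time.

The existence of $u_t$ as a function has been studied mainly through integral estimates, with $f=0$. H{\o}eg and Lindqvist \cite{HL} showed that $u_t$ and $D^2u$ belong to $L^2_{\rm loc}$ when $6/5<p<14/5$. Dong, Peng, Zhang and Zhou \cite{DPZZ} reached the range $1<p<3+\frac{2}{n-2}$, with an integrability exponent slightly above $2$. Weighted second order estimates were developed in \cite{FPS}, and improved regularity for $p$ close to $2$ was obtained in \cite{AS}. To our knowledge, for $n\ge3$ and large $p$ it has not been known whether $u_t$ is even locally integrable.

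The closest earlier work is that of Lee, Lian, Yun and Zhang \cite{LLYZ}. Using Bernstein's technique, they bounded $u_t$ for degenerate equations of the form $u_t=|Du|^\gamma\Delta_p^Nu$ with $\gamma>0$. This covers the usual parabolic $p$-Laplacian for $p>2$, but not \eqref{plap}, which corresponds to $\gamma=0$. The obstruction can be described as follows. The equation satisfied by $u_t$ has a drift of size $|Du|^{\gamma-1}|D^2u|$. To absorb its action on a cutoff function one adds a multiple of $|Du|^q$ with $q\le 1+\gamma$, while strict convexity of this auxiliary term requires $q>1$. At $\gamma=0$ no exponent is left.

In this article we show that $u_t$ is locally bounded all the same. For instance, when $n=3$ and $p=10$, the results above give that $u$ is H\"older continuous in time with some exponent larger than $1/2$. We prove that it is Lipschitz continuous in time.

The proof does not use the particular form of $\Delta_p^N$, so we work with the equation
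\begin{equation}\label{eq}
	u_t-\tr\big(A(Du)D^2u\big)=f(x,t)\quad\text{in } Q_1 .
\end{equation}
The map $A\colon\mathbb R^n\setminus\{0\}\to{\rm Sym}(n)$ is positively homogeneous of degree zero. We assume uniform ellipticity,
\begin{equation}\tag{H0}\label{H0}
	\lambda I\le A(\xi)\le \Lambda I\quad\text{for all }\xi\ne0,
\end{equation}
with $0<\lambda\le\Lambda$, and Lipschitz dependence on the direction,
\begin{equation}\tag{H1}\label{H1}
	\|A(e)-A(e')\|\le\kappa|e-e'|\quad\text{whenever } |e|=|e'|=1 .
\end{equation}
Throughout, $\|\cdot\|$ is the operator norm and $D$ denotes differentiation in space.

A continuous function $u$ is a viscosity subsolution of \eqref{eq} if, whenever a function $\varphi$ of class $C^2$ in $x$ and $C^1$ in $t$ touches $u$ from above, at the contact point we have
$$
	\varphi_t\le \tr(BD^2\varphi)+f .
$$
Here $B=A(D\varphi)$ if $D\varphi\neq0$, while $B$ is some symmetric matrix with $\lambda I\le B\le\Lambda I$ if $D\varphi=0$. Supersolutions are defined symmetrically, and a solution is both. These inequalities persist for the closures of the second order jets of \cite{CIL}. Viscosity solutions of \eqref{plap}, as defined in \cite{JS, AP}, are solutions in this sense.

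The spaces $C^{0,\alpha}$ and $C^{0,1}$ below refer to the Euclidean distance of $\mathbb R^{n+1}$. A constant is called {\it universal} if it depends only on $n,\lambda,\Lambda,\kappa$ and on the exponent $\alpha$ of the next statement.

\begin{theorem}\label{main}
Assume \eqref{H0} and \eqref{H1}, and let $f\in C^{0,1}(Q_1)$. Let $u$ be a viscosity solution of \eqref{eq} such that $u$ and $Du$ belong to $C^{0,\alpha}(Q_1)$ for some $0<\alpha<1$. Then $u_t\in L^\infty(Q_{1/2})$ and
$$
	\|u_t\|_{L^\infty(Q_{1/2})}\le C\left(\|u\|_{C^{0,\alpha}(Q_1)}+\|Du\|_{C^{0,\alpha}(Q_1)}+\|f\|_{C^{0,1}(Q_1)}\right),
$$
where $C$ is universal.
\end{theorem}

The point is that $\alpha$ may be arbitrarily small. Any H\"older modulus for the gradient is enough to give a full derivative in time, including on the set $\{Du=0\}$ where the coefficients are discontinuous. For the normalized $p$-Laplacian such a modulus is provided by \eqref{JSest}, and we obtain the following unconditional result.

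\begin{theorem}\label{main p}
Let $n\ge2$, $1<p<\infty$ and $f\in C^{0,1}(Q_1)$. Every bounded viscosity solution of \eqref{plap} in $Q_1$ is locally Lipschitz continuous in time, and
$$
	\|u_t\|_{L^\infty(Q_{1/2})}\le C\left(\|u\|_{L^\infty(Q_1)}+\|f\|_{C^{0,1}(Q_1)}\right),
$$
where $C$ depends only on $n$ and $p$.
\end{theorem}

In particular, $\Delta_p^Nu$ stays locally bounded up to the critical set, although the individual second derivatives may blow up there. Also, by scaling, a solution of $u_t=\Delta_p^Nu$ in $\mathbb R^n\times(-\infty,0)$ with $\sup_{Q_R}|u|=o(R^2)$ as $R\to\infty$ does not depend on time. We make no claim about the continuity of $u_t$, the integrability of $D^2u$, or the endpoint $p=\infty$.

We close this introduction with a description of the proof. Fix a small number $\delta$. Where $|Du|\ge\delta$, Schauder theory shows that all time difference quotients with step at most $\delta^m$ are nearly equal, for a universal $m$. Where $|Du|\le\delta$, we use a two-point maximum principle. It loses a factor $\delta^{-1/2}$, but this loss multiplies the gradient, so the resulting error is of order $\delta^{1/2}$. Together, the two estimates carry a bound for quotients of step $\delta^m$ over to quotients of step $\delta^{2m}$, with a summable error.

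Several ingredients of the two-point argument are classical. The doubling of variables is that of \cite{CIL}, and penalizations by high powers to handle vanishing gradients go back to \cite{CGG, ES}. Turning the nonvanishing of the operator into a strict inequality is familiar from comparison principles for normalized equations with a source of one sign \cite{LW}. Our test function can be viewed as a two-point version of the Bernstein function of \cite{LLYZ}. The new elements are its restriction to the region of small gradient and the induction on the time step.

\section{Proof}

Equation \eqref{eq} is preserved when $u$ and $f$ are divided by the same positive number. Hence, in proving Theorem \ref{main}, we may assume that
\begin{equation}\label{norm}
	\|u\|_{C^{0,\alpha}(Q_1)}+\|Du\|_{C^{0,\alpha}(Q_1)}+\|f\|_{C^{0,1}(Q_1)}\le1 .
\end{equation}
For $1/2\le R\le3/4$ we set
$$
	P_R:=\{(y,s)\,:\,s<0,\ |y|^2-s\le R\},
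$$
and note that $Q_{1/2}\subset P_R\subset Q_1$. We write
$$
	\Delta_\sigma u(y,s):=u(y,s)-u(y,s-\sigma)
$$
for backward differences in time. We fix two universal exponents,
\begin{equation}\label{mk}
	m:=\left\lceil \frac{10}{\alpha^2}\right\rceil,\qquad k:=2+\frac{8(2m+1)}{\alpha}.
\end{equation}
Below, $0<\delta\le\delta_0$, where $\delta_0$ is a small universal number that will be decreased finitely many times. For such $\delta$, all the points at which we evaluate $u$ lie in $Q_1$. We shall use the elementary inequality
\begin{equation}\label{dir}
	\left|\frac{\xi}{|\xi|}-\frac{\eta}{|\eta|}\right|\le \frac{2|\xi-\eta|}{|\xi|},\qquad \xi,\eta\neq0 .
\end{equation}

\subsection{Difference quotients away from the critical set}

We first record that, at a point where the gradient is not too small, difference quotients stabilize at a time scale which is a fixed power of the gradient.

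\begin{lemma}\label{nondeg}
Let $Y=(y,s)\in P_{3/4}$ satisfy $|Du(Y)|\ge\delta$. Then, for $0<\sigma\le\delta^m$,
$$
	\left|\frac{\Delta_\sigma u(Y)}{\sigma}-\frac{\Delta_{\delta^m}u(Y)}{\delta^m}\right|\le2\delta .
$$
\end{lemma}

\begin{proof}
Let $r:=\frac12(\delta/2)^{1/\alpha}$. Every point of the closure of $Y+Q_r$ is within distance $2r$ of $Y$, so \eqref{norm} gives $|Du|\ge\delta/2$ there. For $(x,t)\in \overline{Q}_1$ define
$$
	\tilde u(x,t):=u(y+rx,s+r^2t),\qquad \tilde a(x,t):=A\big(Du(y+rx,s+r^2t)\big),
$$
and $\tilde f(x,t):=r^2f(y+rx,s+r^2t)$. By \eqref{H1}, \eqref{norm} and \eqref{dir}, the $C^{0,\alpha}$ seminorm of $\tilde a$ is at most $4\kappa r^\alpha/\delta\le2\kappa$.

The spatial gradient of a test function agrees with that of $u$ at a contact point. Therefore $\tilde u$ is a viscosity solution of the linear equation
$$
	\tilde u_t-\tr(\tilde aD^2\tilde u)=\tilde f\quad\text{in } Q_1 .
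$$
This equation is uniformly parabolic with H\"older continuous data, so it has a classical solution with the same values as $\tilde u$ on the parabolic boundary. Comparison of a viscosity solution with a classical one shows that the two coincide. The interior Schauder estimate now bounds $\tilde u_t$ in $C^{\alpha,\alpha/2}(\overline Q_{1/2})$ by a universal constant; see \cite[Chapters IV and V]{Lieb} for these linear results.

For small $\delta_0$ we have $\delta^m\le r^2/4$. Scaling back, for $s-\delta^m\le t\le s$ we find
$$
	|u_t(y,t)-u_t(y,s)|\le Cr^{-2-\alpha}\delta^{m\alpha/2}\le C\delta^{-3/\alpha+5/\alpha}\le C\delta^2\le\delta .
$$
Both quotients in the statement are averages of $u_t(y,\cdot)$ over subintervals of $[s-\delta^m,s]$. Hence each lies within $\delta$ of $u_t(Y)$.
\end{proof}

\subsection{A two-point principle near the critical set}

We now introduce the test function for the region of small gradient. Given $\delta$ and $R\in[1/2,3/4]$, put
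\begin{equation}\label{params}
	\sigma_*:=\delta^{(2m+1)/\alpha},\qquad N:=\delta^{-1/4},
\end{equation}
and
$$
	g(v):=\big(\delta^{1/2}|v|\big)^k,\qquad \psi(y,s):=\sigma_*^{-1}\exp\big(N(|y|^2-s-R)\big).
$$
On $P_R$ we have
\begin{equation}\label{psi}
	|\psi_s|= N\psi,\qquad |D\psi|\le2N\psi,\qquad \|D^2\psi\|\le6N^2\psi .
\end{equation}
For points $X=(x,t)$ and $Y=(y,s)$ with $t<s<0$, we always write
$$
	\sigma:=s-t,\qquad v:=\frac{y-x}{\sigma}.
$$
For $M>0$ and $\varsigma>0$, define
\begin{equation}\label{Phi}
	\Phi(X,Y):=\sigma\big(M+\psi(Y)+g(v)\big)+\frac{\varsigma}{|s|}.
\end{equation}
The last term only serves to keep maximum points away from the top of the cylinder.

\begin{lemma}\label{twopoint}
Let $M\ge4$ and $\varsigma>0$. The function $u(Y)-u(X)-\Phi(X,Y)$ has no local maximum, as a function of $2n+2$ free variables, at a pair satisfying
\begin{equation}\label{range}
\begin{gathered}
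	Y\in P_R,\qquad \sigma_*\le\sigma\le\delta^m,\qquad |Du(X)|\le2\delta,\\
	|v|\le\delta^{-1/2},\qquad g(v)\le2\delta^{1/2}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(X,Y)$ is such a local maximum. All functions below are evaluated at this pair. Let $H:=M+\psi(Y)\ge4$. The first derivatives of $\Phi$ are
\begin{align*}
	\xi&:=-D_x\Phi=Dg(v), & b&:=-\Phi_t=H-(k-1)g(v),\\
	\eta&:=D_y\Phi=\xi+\sigma D\psi, & a&:=\Phi_s=b+\sigma\psi_s+\varsigma/s^2 .
\end{align*}
Since $u$ is differentiable in space, $\xi=Du(X)$, so $|\xi|\le2\delta$. We take $\delta_0$ so small that $2k\delta^{1/2}\le1$. Then \eqref{norm}, \eqref{psi} and \eqref{range} give
\begin{equation}\label{first}
	b-f(X)\ge \frac H2,\qquad a-b\ge-N\sigma H,\qquad |f(X)-f(Y)|\le2\delta^{-1/2}\sigma ,
\end{equation}
and
\begin{equation}\label{mismatch}
	|\eta-\xi|\le2N\sigma H .
\end{equation}

Set $Z:=\sigma^{-1}D^2g(v)$. We apply the theorem on sums \cite[Theorem 3.2]{CIL}, treating time as one more variable, and keep the spatial blocks of the matrices it provides. For every $\iota>0$ we obtain $M_1,M_2\in{\rm Sym}(n)$ such that, for all $\zeta_1,\zeta_2\in\mathbb R^n$,
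\begin{equation}\label{matrix}
\begin{split}
	\langle M_1\zeta_1,\zeta_1\rangle-\langle M_2\zeta_2,\zeta_2\rangle
	\le{}&\|Z\|\,|\zeta_1-\zeta_2|^2+6N^2\sigma H|\zeta_1|^2\\
	&+\iota K\big(|\zeta_1|^2+|\zeta_2|^2\big),
\end{split}
\end{equation}
where $K$ does not depend on $\iota$. The equation at $Y$ and at $X$ yields
\begin{equation}\label{visc}
	a-f(Y)\le\tr(A_1M_1),\qquad b-f(X)\ge\tr(A_2M_2).
\end{equation}
Here $\lambda I\le A_1,A_2\le\Lambda I$, with $A_1=A(\eta)$ if $\eta\ne0$ and $A_2=A(\xi)$ if $\xi\ne0$. Let $S_i$ be the positive square root of $A_i$.

We choose a number $\varepsilon\in(0,1]$ by
$$
	\varepsilon:=
	\begin{cases}
		1, & \text{if } |v|\le\delta^{-3/8},\\[2pt]
		\min\{1,\ N\sigma H/|\xi|\}, & \text{if } |v|>\delta^{-3/8}.
	\end{cases}
$$
In the second case $\xi=Dg(v)\neq0$, so the definition makes sense. We claim that
\begin{equation}\label{roots}
	\|S_1-(1-\varepsilon)S_2\|\le C\varepsilon
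\end{equation}
with $C$ universal. If $\varepsilon\ge1/2$, this follows from $\|S_i\|\le\sqrt\Lambda$. If $\varepsilon<1/2$, then $\varepsilon=N\sigma H/|\xi|$, and \eqref{mismatch} gives $|\eta-\xi|\le2\varepsilon|\xi|<|\xi|$. Thus $\eta\ne0$, and $\|A_1-A_2\|\le4\kappa\varepsilon$ by \eqref{H1} and \eqref{dir}. The square root is Lipschitz on the set of symmetric matrices bounded below by $\lambda I$, and \eqref{roots} follows.

Insert $\zeta_1=S_1e_i$ and $\zeta_2=(1-\varepsilon)S_2e_i$ in \eqref{matrix} and sum over an orthonormal basis $e_1,\dots,e_n$. We use \eqref{visc} and \eqref{roots}, and then let $\iota\to0$. This gives
\begin{equation}\label{upper}
	a-f(Y)-(1-\varepsilon)^2\big(b-f(X)\big)\le C\varepsilon^2\|Z\|+CN^2\sigma H .
\end{equation}
Since $1-(1-\varepsilon)^2\ge\varepsilon$, the inequalities \eqref{first} show that the left side of \eqref{upper} is at least
$$
	\frac{\varepsilon H}{2}-N\sigma H-2\delta^{-1/2}\sigma .
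$$
Recalling that $N^2=\delta^{-1/2}$ and dividing by $\varepsilon H$, we arrive at
\begin{equation}\label{key}
	1\le C\,\frac{\varepsilon\|Z\|}{H}+C\,\frac{\delta^{-1/2}\sigma}{\varepsilon}.
\end{equation}

We show that both fractions in \eqref{key} are small. If $\varepsilon=1$, the second one is at most $\delta^{m-1/2}$. If $\varepsilon<1$, it equals $\delta^{-1/4}|\xi|/H$. In either case it is at most $\delta^{3/4}$.

For the first fraction, suppose that $|v|\le\delta^{-3/8}$. By \eqref{mk} and \eqref{params} we have $\delta^{(k-2)/8}=\sigma_*\le\sigma$, and therefore
$$
	\|Z\|=\frac{k(k-1)\,\delta\,(\delta^{1/2}|v|)^{k-2}}{\sigma}\le \frac{k^2\delta\,\delta^{(k-2)/8}}{\sigma}\le k^2\delta .
$$
Suppose instead that $|v|>\delta^{-3/8}$. The homogeneity of $g$ gives $\|Z\|=(k-1)|\xi|/(\sigma|v|)$, and hence
$$
	\frac{\varepsilon\|Z\|}{H}\le\frac{(k-1)N}{|v|}\le k\delta^{1/8}.
$$
In both cases \eqref{key} implies $1\le Ck^2\delta^{1/8}$, which is false if $\delta_0$ is universally small. The lemma is proved.
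\end{proof}

\subsection{Iterative refinement of the time step}

The two previous lemmas allow us to square the time step at a small cost in the bound and in the domain. No upper bound on the constant $L$ below is needed.

\begin{lemma}\label{step}
Let $L\ge4$ and $\frac12+\delta^{1/8}\le R\le\frac34$. If
\begin{equation}\label{hyp}
	\Delta_{\delta^m}u\le L\,\delta^m\quad\text{in } P_R,
\end{equation}
then
\begin{equation}\label{concl}
	\Delta_{\delta^{2m}}u\le\big(L+6\delta^{1/2}\big)\delta^{2m}\quad\text{in } P_{R-\delta^{1/8}} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{nondeg} and \eqref{hyp},
\begin{equation}\label{good}
	\Delta_\sigma u(Y)\le(L+2\delta)\sigma\quad\text{if } Y\in P_R,\ \ |Du(Y)|\ge\delta,\ \ 0<\sigma\le\delta^m .
\end{equation}
This proves \eqref{concl} at the points where $|Du|\ge\delta$.

To treat the other points, let $M:=L+4\delta^{1/2}$ and
$$
	\Psi(X,Y):=u(Y)-u(X)-\sigma\big(M+\psi(Y)+g(v)\big).
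$$
We consider $\Psi$ on the set
$$
	\mathscr K:=\left\{(X,Y)\,:\,Y\in P_R,\ \ |Du(Y)|\le\delta,\ \ \sigma_*\le\sigma\le\delta^m,\ \ |v|\le\delta^{-1/2}\right\},
$$
and claim that
\begin{equation}\label{claim}
	\Psi\le\delta^{2m+1}\quad\text{on } \mathscr K .
\end{equation}

Let $(X,Y)\in\mathscr K$. The segment joining $(x,t)$ to $(y,t)$ lies within distance $2\delta^{m-1/2}$ of $Y$. By \eqref{norm}, along this segment
\begin{equation}\label{small grad}
	|Du|\le\delta+\big(2\delta^{m-1/2}\big)^\alpha\le2\delta .
\end{equation}
Consequently,
\begin{equation}\label{shift}
	u(y,t)-u(x,t)\le2\delta\sigma|v|\le2\delta^{1/2}\sigma ,
\end{equation}
and, by the choice of $M$,
\begin{equation}\label{Psi bound}
	\Psi(X,Y)\le\Delta_\sigma u(Y)-\sigma\big(L+2\delta+\psi(Y)\big).
\end{equation}

Suppose that \eqref{claim} fails. For small $\varsigma>0$, the supremum of $\Psi-\varsigma/|s|$ over $\mathscr K$ is still larger than $\delta^{2m+1}$. It is attained at some pair $(X,Y)$, because $\Psi$ is continuous and bounded above, and $\mathscr K\cap\{s\le-c\}$ is compact for every $c>0$. In particular $\Psi(X,Y)>\delta^{2m+1}$. We check that none of the constraints defining $\mathscr K$ is active at this pair.

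\begin{itemize}
\item If $|Du(Y)|=\delta$, then \eqref{good} and \eqref{Psi bound} give $\Psi\le0$.

\item If $\sigma=\delta^m$, then \eqref{hyp} and \eqref{Psi bound} give $\Psi\le0$.

\item If $\sigma=\sigma_*$, then \eqref{norm} and \eqref{Psi bound} give $\Psi\le\sigma_*^\alpha=\delta^{2m+1}$.

\item If $|y|^2-s=R$, then $\sigma\psi(Y)=\sigma/\sigma_*\ge1\ge\Delta_\sigma u(Y)$, and \eqref{Psi bound} gives $\Psi\le0$.
\end{itemize}

Finally, the pair $((y,t),Y)$ also belongs to $\mathscr K$. Comparing with it and using \eqref{shift}, we get
$$
	\sigma g(v)\le u(y,t)-u(x,t)\le2\delta^{1/2}\sigma .
$$
Thus $g(v)\le2\delta^{1/2}<1$, which implies $|v|<\delta^{-1/2}$.

Since $Du$ is continuous, $(X,Y)$ is an interior point of $\mathscr K$. It is therefore a local maximum of $u(Y)-u(X)-\Phi(X,Y)$, with $\Phi$ as in \eqref{Phi}. It satisfies \eqref{range}, in view of \eqref{small grad} and the last estimate. This contradicts Lemma \ref{twopoint} and proves \eqref{claim}.

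Now let $Y\in P_{R-\delta^{1/8}}$ satisfy $|Du(Y)|\le\delta$. For small $\delta_0$,
$$
	\psi(Y)\le\delta^{-(2m+1)/\alpha}\exp\big(-\delta^{-1/8}\big)\le\delta .
$$
We apply \eqref{claim} with $x=y$ and $\sigma=\delta^{2m}$, which lies in $[\sigma_*,\delta^m]$. The result is
$$
	\Delta_{\delta^{2m}}u(Y)\le(M+\delta)\delta^{2m}+\delta^{2m+1}\le\big(L+6\delta^{1/2}\big)\delta^{2m}.
$$
This completes the proof of \eqref{concl}.
\end{proof}

We can now prove Theorem \ref{main}. Let $\delta_j:=\delta_0^{2^j}$, and decrease $\delta_0$ one last time so that $\sum_{j\ge0}\delta_j^{1/8}\le1/4$. Define
$$
	R_0:=\tfrac34,\qquad R_{j+1}:=R_j-\delta_j^{1/8},
$$
and
$$
	L_0:=\max\{4,\ \delta_0^{m(\alpha-1)}\},\qquad L_{j+1}:=L_j+6\delta_j^{1/2}.
$$
Then $R_j\ge1/2$ and $L_j\le L_0+2$ for every $j$. We claim that
\begin{equation}\label{induction}
	\Delta_{\delta_j^m}u\le L_j\,\delta_j^m\quad\text{in } P_{R_j},\qquad j=0,1,2,\dots
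\end{equation}
For $j=0$ this follows from \eqref{norm}. Since $\delta_{j+1}^m=\delta_j^{2m}$, Lemma \ref{step} is exactly the passage from $j$ to $j+1$.

Let $(x,t)$ and $(x,s)$ be points of $Q_{1/2}$ with $t<s$. Divide $[t,s]$ into consecutive intervals of length $\delta_j^m$ and one remaining interval of smaller length. We use \eqref{induction} on the former and \eqref{norm} on the latter, and obtain
$$
	u(x,s)-u(x,t)\le(L_0+2)(s-t)+\delta_j^{m\alpha}.
$$
Letting $j\to\infty$ gives $u(x,s)-u(x,t)\le(L_0+2)(s-t)$.

The function $-u$ solves \eqref{eq} with source $-f$ and coefficients $\xi\mapsto A(-\xi)$, which satisfy \eqref{H0} and \eqref{H1} with the same constants. The same bound therefore holds for $-u$. Hence $|u_t|\le L_0+2$ almost everywhere in $Q_{1/2}$. Since $L_0$ is universal, undoing the normalization \eqref{norm} proves Theorem \ref{main}. \hfill$\square$

\medskip

To prove Theorem \ref{main p}, take
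$$
	A(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.
$$
Conditions \eqref{H0} and \eqref{H1} hold with $\lambda=\min\{1,p-1\}$, $\Lambda=\max\{1,p-1\}$ and $\kappa=2|p-2|$. Let $Y$ be a point of $Q_{1/2}$. We apply \eqref{JSest}, after scaling, in $Y+Q_{1/2}\subset Q_1$. This bounds $u$ and $Du$ in $C^{0,\alpha}(Y+Q_{1/4})$, with $\alpha=\beta/2$, by a constant multiple of $\|u\|_{L^\infty(Q_1)}+\|f\|_{L^\infty(Q_1)}$. Theorem \ref{main}, rescaled to $Y+Q_{1/4}$, then gives the asserted bound for $u_t$ in $Y+Q_{1/8}$, with a constant depending only on $n$ and $p$. These cylinders cover $Q_{1/2}$, so the estimate follows. The same argument in smaller cylinders gives local Lipschitz continuity in time throughout $Q_1$. \hfill$\square$

\end{document}
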